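\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tq}{\tilde q}
\newcommand{\tth}{\tilde\theta}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{On the Exact Counting Statistics of Thermal Dark Solitons in a
Quasi-One Dimensional Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the full counting statistics of dark solitons in a quasi-one
dimensional Bose gas, treated as a classical field in thermal equilibrium. At
every temperature, the velocity-resolved cumulant generating function per unit
length is given by the eigenvalue of one ordinary differential equation, a
quartic oscillator with added simple poles. The same equation gives the rate
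at which the probability of a soliton-free segment decays with its length.
This rate is positive and analytic at all temperatures, so the solitons drive
no Berezinskii-Kosterlitz-Thouless transition. At low temperature we prove
that the soliton number obeys a Poisson law, and we find its mean with the
exact prefactor. The critical temperature proposed earlier is thereby replaced
by a speed-dependent onset temperature and an explicit crossover function.
\end{abstract}

\maketitle

In the two dimensional XY model, the energy and the positional entropy of a
vortex both grow as the logarithm of the system size. Their balance therefore
selects a temperature that is independent of the size. Above it, free vortices
appear and destroy the algebraic phase order. This is the
Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{BKT}, which has been
observed in flattened atomic Bose gases \cite{Hadzibabic}.

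In a quasi-one dimensional Bose-Einstein condensate, the closest relative of
the vortex is the dark soliton of the Gross-Pitaevskii (GP) equation. Vyas,
Gautam and Panigrahi \cite{Vyas} balanced the energy $E_s$ of a soliton at
rest against its positional entropy in a length $L_{\rm ph}$, and proposed a
BKT transition at
\begin{equation}
k_BT_{BKT}=\frac{E_s}{\ln(2L_{\rm ph}/\zeta)},
\label{vgp}
\end{equation}
where $\zeta$ is the soliton width. This estimate leaves out moving solitons,
phonons, and all interactions between excitations.

Much more is now known about this gas. A transfer operator gives the
thermodynamics and coherence of the classical field \cite{SSF}, and also the
counting statistics of its atoms \cite{AG}. Simulations show that solitons are
present in equilibrium, in mean numbers that agree with the type II
excitations of the Yang-Yang theory \cite{Karpiuk,YY}. Solitons can be counted
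as eigenvalues of the Lax operator \cite{ZS,Lax}, whose mean spectral density
in this ensemble was computed numerically in another context \cite{Monien}. A
classical Yang-Yang equation has been obtained as a limit of the quantum one
\cite{DelVecchio}, but a recent account notes that such equations for field
theories lack a derivation from first principles \cite{Brollo}. Rigorous
results, including large deviations of the Lax spectrum, exist for the Toda
and Ablowitz-Ladik lattices \cite{lattice}. For the latter, the mean density
is expressed through a Heun equation \cite{GM}.

We ask for the probability that the continuum gas contains given numbers of
solitons with given velocities. We first write the generating function of
these numbers in terms of an enlarged transfer operator. A Darboux
transformation then reduces its leading eigenvalue to an ordinary differential
equation. This is our main result, Eqs.~(\ref{main})--(\ref{flux}), and it
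uses neither the Bethe ansatz nor a dilute gas approximation. From it we
obtain the probability of finding no soliton, Eq.~(\ref{void}), and the low
temperature Poisson law, Eq.~(\ref{poisson}), which corrects Eq.~(\ref{vgp}).
The method borrows several ideas. The kernel used below is a Baxter operator
built from a B\"acklund transformation, as in Refs.~\cite{PG}, and its
exponent is closely related to the defect energy of Ref.~\cite{CZ}.
Eigenvalues of such kernels are also bilinear in solutions of a differential
equation in the analytic Langlands correspondence \cite{EFK}.

Consider atoms of mass $M$ and scattering length $a_s$, frozen in the ground
state of a radial trap of frequency $\omega$. The axial field has the energy
\[
\int\Big[\frac{\hbar^2}{2M}|\partial\psi|^2+\frac g2(|\psi|^2-n_0)^2\Big],
\qquad g=2a_s\hbar\omega ,
\]
where $gn_0$ is the chemical potential. The sound speed is $c=\sqrt{gn_0/M}$,
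and $\zeta=\hbar/Mc$, $E_s=4\hbar cn_0/3$. Define $\rho$ by
\begin{equation}
\tfrac83\rho^{3/2}=E_s/k_BT ,
\label{rho}
\end{equation}
measure lengths in units of $\sqrt\rho\,\zeta$, and put
$\psi=\sqrt{n_0/\rho}\;q$. The Gibbs weight becomes
$\exp[-\int(|q'|^2+U)dx]$ with $U(q)=(|q|^2-\rho)^2$. Let $\Omega>0$ be the
normalized ground state of $H=-\frac14\nabla_q^2+U$ on the complex plane, with
energy $E_0$. On a segment $[0,L]$ of the infinite gas, thermal averages are
\begin{equation}
\langle\,\cdot\,\rangle=e^{E_0L}\int d^2q\;\Omega(q)\,
\mathsf W_q\big[e^{-\int_0^LU}\,(\,\cdot\,)\,\Omega(q(L))\big],
\label{gibbs}
\end{equation}
where $\mathsf W_q$ is the law of Brownian motion with generator
$\frac14\nabla_q^2$, started at $q$ \cite{SSF}. All our results concern the
measure (\ref{gibbs}).

The Lax equation $\cL u=\lambda u$ of the GP flow reads \cite{ZS}
\begin{equation}
u'=\begin{pmatrix}i\lambda&q\\ \bar q&-i\lambda\end{pmatrix}u,
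\qquad
\cL=\begin{pmatrix}-i\partial_x&iq\\-i\bar q&i\partial_x\end{pmatrix}.
\label{lax}
\end{equation}
For the uniform condensate $\cL$ has the gap $|\lambda|<\sqrt\rho$. The dark
soliton $q=i\lambda+\chi\tanh\chi x$, with $\chi=\sqrt{\rho-\lambda^2}$, has
speed $c|\lambda|/\sqrt\rho$ and places the eigenvalue $\lambda$ in this gap.
As in Refs.~\cite{Lax}, we count solitons by counting eigenvalues. The count
remains defined at high temperature, where individual dips can no longer be
told apart.

Give each eigenvalue a fugacity $w(\lambda)>0$. Here $w$ is a step function,
equal to $1$ outside a bounded interval, with jumps at
$\lambda_1<\dots<\lambda_k$. We seek
\begin{equation}
\Lambda[w]=\lim_{L\to\infty}\frac1L\ln\Big\langle
\prod_{\lambda\in\operatorname{spec}\cL}w(\lambda)\Big\rangle ,
\label{Lambda}
\end{equation}
where $\cL$ acts on $[0,L]$ with $u_1=u_2$ at both ends. At
$\lambda=\lambda_j$ write $u_1/u_2=e^{i\theta_j}$ with $\theta_j(0)=0$. Then
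\[
\theta_j'=\vartheta_j(q,\theta)=2\lambda_j+2\im(qe^{-i\theta_j}).
\]
The final angle increases with $\lambda$, so the number of eigenvalues between
$\lambda_j$ and $\lambda_{j+1}$ is within one of
$[\theta_{j+1}(L)-\theta_j(L)]/2\pi$. Up to a bounded factor, the product in
Eq.~(\ref{Lambda}) is therefore $\exp[\sum_js_j\theta_j(L)/2\pi]$, where
$s_j=\ln[w(\lambda_j-0)/w(\lambda_j+0)]$ and $\sum_js_j=0$. This leads to the
transfer operator
\begin{equation}
\cT_x\phi(q,\theta)=\mathsf W_q\big[e^{-\int_0^xV}\phi(q(x),\theta(x))\big],
\qquad V=U-\frac1{2\pi}\sum_js_j\vartheta_j ,
\label{T}
\end{equation}
on continuous functions that are periodic in the angles and vanish as
$|q|\to\infty$.

The operators $\cT_x$ are compact. Indeed, repeated brackets of $\nabla_q$
with the drift produce $\sum_j\lambda_j^n\cos\theta_j\,\partial_{\theta_j}$
and $\sum_j\lambda_j^n\sin\theta_j\,\partial_{\theta_j}$ for all $n\ge0$.
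These span all angular directions because the $\lambda_j$ are distinct.
H\"ormander's theorem \cite{Hormander} gives a smooth transition density, and
$V\sim|q|^4$ provides confinement. The semigroup is also irreducible. Short
strong pulses of $q$ generate the flows of the $n=0$ fields in both
directions, and $q=0$ gives a recurrent rotation of the angles, so by Chow's
theorem every open set can be reached. A compact, irreducible, positive
semigroup has a simple dominant eigenvalue \cite{Nagel}: there are a number
$E$, a function $\Psi>0$ and a probability measure $\Pi$ such that
$e^{Ex}\cT_x\to\Psi\otimes\Pi$ in norm. Hence the limit (\ref{Lambda}) exists
and equals $E_0-E$. Hard walls at the ends would change only the vectors
between which $\cT_L$ stands, and would give the same limit. We shall use
three further consequences. Every finite measure obeying
$\mu\cT_x=e^{-Ex}\mu$ is a multiple of $\Pi$. All moments of $\Pi$ are finite,
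since $\cT_1|q|^n$ is bounded. Finally, differentiating
$\Pi(\cT_x1)=e^{-Ex}$ gives $\Pi(V)=E$.

To find $E$, we construct operators that commute with $\cT_x$. Fix
$z=\xi+i\eta$ with $\eta>0$ and let $u$ solve Eq.~(\ref{lax}) at $\lambda=z$.
The ratio $m=u_1/u_2$ obeys $m'=2izm+q-\bar qm^2$. It stays in the unit disc
if it starts there, because
\begin{equation}
(|u_2|^2-|u_1|^2)'=2\eta(|u_1|^2+|u_2|^2).
\label{disc}
\end{equation}
Define
\[
d=\frac{4\eta m}{1-|m|^2},\qquad \tq=q-d,\qquad \sigma=q+\tq,\qquad
R=\sqrt{4\eta^2+|d|^2},
\]
so that $m=d/(R+2\eta)$. With a dot for the Euclidean product in the plane,
the equation for $m$ gives
\begin{equation}
d'=F\equiv2i\xi d+R\sigma,\qquad R'=\sigma\cdot d=|q|^2-|\tq|^2 .
\label{back}
\end{equation}
These are precisely the conditions for the Darboux matrix
\[
D(\lambda)=\begin{pmatrix}a&-id/2\\ i\bar d/2&\bar a\end{pmatrix},\qquad
a=\lambda-\xi+\frac{iR}2,\qquad \det D=|\lambda-z|^2,
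\]
to map solutions of Eq.~(\ref{lax}) for $q$, at real $\lambda$, to solutions
for $\tq$. It turns $\theta_j$ into $\tth_j=\theta_j+\alpha_j$, where
\begin{equation}
\alpha_j=2\arg\Big[\lambda_j-\xi+\frac i2\big(R-\bar de^{i\tth_j}\big)\Big]
\in(0,2\pi).
\label{alpha}
\end{equation}
We put $J=\exp(-\sum_js_j\alpha_j/2\pi)$ and
\begin{equation}
B=\tfrac12R|\sigma|^2+2\xi\im(\bar d\sigma)+\tfrac16R^3
+(4\xi^2-2\eta^2-2\rho)R .
\label{B}
\end{equation}
Completing the square in $\sigma$ shows that $B\ge R^3/6-2(\eta^2+\rho)R$.
With $\tq$ and $d$ as independent variables,
\begin{equation}
\begin{gathered}
\nabla_{\tq}B=2F,\qquad \nabla_{\tq}^2B=8R,\qquad
\nabla_d\cdot F=2R+\frac{\sigma\cdot d}R,\\
F\cdot\nabla_dB=|F|^2+U(q)-U(\tq).
\end{gathered}
\label{ids}
\end{equation}
In the last identity, varying $\sigma$ gives $|F|^2$, varying the explicit
$\bar d$ gives $-4\xi^2\sigma\cdot d$, and varying $R$ gives
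$(|q|^2+|\tq|^2+4\xi^2-2\rho)\,\sigma\cdot d$.

Let $q$ be Brownian. Then $\tq$ is Brownian with drift $-F$. By Girsanov's
theorem, its law on $[0,x]$ has, relative to $\mathsf W$, the density
\[
\exp\Big[-2\int F\cdot d\tq-\int|F|^2\Big]
=\exp\Big[B(0)-B(x)+\int\big(2R+U(q)-U(\tq)\big)\Big]
\]
on the paths $\tq$ for which the solution $d$ of Eq.~(\ref{back}) exists up to
$x$, and zero on the others. The second form follows from It\^o's formula and
Eq.~(\ref{ids}). For a fixed path $\tq$, the map $d(0)\mapsto d(x)$ has
Jacobian $[R(x)/R(0)]\exp\int2R$. It is onto the plane, because
$R'\ge-|\tq|^2$ prevents blow-up in the backward direction. Also
$\alpha_j'=\vartheta_j(\tq,\tth)-\vartheta_j(q,\theta)$. Together these facts
give, at fixed $\tq(0)$ and $\tth(0)$,
\begin{equation}
\Big[\frac{Je^{-B}}Rd^2d\Big]_0\,e^{-\int V(q,\theta)}\,\mathsf W(dq)
=\Big[\frac{Je^{-B}}Rd^2d\Big]_x\,e^{-\int V(\tq,\tth)}\,\mathsf W(d\tq).
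\label{change}
\end{equation}
Let $\hat\cT_x$ be the operator (\ref{T}) extended to functions
$\Phi(q,\theta,d)$, and set
\begin{equation}
Q_z\Phi(\tq,\tth)=\int\frac{d^2d}R\,Je^{-B}\,\Phi(q,\theta,d),\qquad
Z(z)=\Pi(Q_z1).
\label{Z}
\end{equation}
Equation (\ref{change}) says that $Q_z\hat\cT_x=\cT_xQ_z$. Thus
$\Pi_z=\Pi Q_z/Z$ is a probability measure with
$\Pi_z\hat\cT_x=e^{-Ex}\Pi_z$. By uniqueness, its marginal in $(q,\theta)$ is
$\Pi$.

We next show that $\ln Z$ is harmonic. At fixed $(\tq,\tth)$ consider the
complex vector field $X=\partial_z-2im\,\partial_d$. It gives $XR=-i$ and
$X\bar d=0$. Since $\partial_dm=1/2R$, it preserves the measure $d^2d/R$.
Using $m\bar d=R-2\eta$ and $mR=d-2\eta m$ in Eq.~(\ref{B}), we find
\begin{align*}
XB&=-\tfrac i2|\sigma+d|^2+2z(m\bar\sigma+R)+4\xi\eta-4i\xi^2+2i\rho\\
&=-4iz^2+2i\rho-2i|q|^2+4z\bar qm .
\end{align*}
Similarly, $Xa=0$ and $X\bar a=-1$, applied to
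$e^{i\theta_j}=(\bar ae^{i\tth_j}+id/2)/(a-i\bar de^{i\tth_j}/2)$, give
\[
Xe^{i\theta_j}=\frac{m-e^{i\tth_j}}{a-i\bar de^{i\tth_j}/2}
=\frac{m-e^{i\theta_j}}{\lambda_j-z}.
\]
An integration by parts in $d$ therefore yields, for $G=\partial_z\ln Z$,
\begin{equation}
G=4iz^2-2i\rho+2i\,\Pi(|q|^2)-4z\,\Pi_z(\bar qm)
+\frac i{2\pi}\sum_js_j\frac{1-\Pi_z(me^{-i\theta_j})}{\lambda_j-z}.
\label{G}
\end{equation}
To see that the averages are holomorphic, let $\phi$ be $\bar q$ or
$e^{-i\theta_j}$ and write $\Pi_z(\phi m)=e^{Ex}\Pi_z(\hat\cT_x(\phi m))$.
Replace $m(x)$ by the solution started from $0$. By Eq.~(\ref{disc}) and the
constancy of the Wronskian, this changes $m(x)$ by at most
$\min\{2,\,e^{-2\eta x}(1-|m(0)|^2)^{-1/2}\}$. As $e^{Ex}\cT_x|\phi|$ is
bounded for $x\ge1$, the error vanishes as $x\to\infty$. The new expression
involves only the marginal $\Pi$, so it is holomorphic in $z$ and uniformly
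bounded. Its limit is holomorphic too. Hence there is a function $f$,
holomorphic and without zeros for $\eta>0$, with
\begin{equation}
|f|^2=2Z/\pi,\qquad f'/f=G .
\label{f}
\end{equation}

The fugacity reappears on the real axis. In polar coordinates
$d^2d/R=dR\,d\varphi$, with $R>2\eta$ and $|d|=\sqrt{R^2-4\eta^2}$. By
dominated convergence $Z$ is continuous and positive on the closed half plane.
Let $\xi$ stay away from the $\lambda_j$. The bracket in Eq.~(\ref{alpha}) has
modulus at least $(\lambda_j-\xi)^2/(|\lambda_j-\xi|+R)$. Every derivative of
$Je^{-B}$ in $(\xi,\eta,d)$ at fixed $R$ is thus bounded by $e^{-R^3/7}$ times
a polynomial in $|\tq|$. Now differentiate $Z$ in $\eta$. Since
$\partial_\eta|d|=-4\eta/|d|$, the integrand contributes $O(\eta\ln\eta)$. The
lower limit contributes $-4\pi Je^{-B}$ at $d=0$. As $\eta\to0$ we have there
$B\to0$, while $\alpha_j\to2\pi$ for $\lambda_j<\xi$ and $\alpha_j\to0$
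otherwise. So $J\to w(\xi)$, and
\begin{equation}
\partial_\eta Z(\xi+i0)=-4\pi w(\xi).
\label{bc}
\end{equation}
The same estimates hold after differentiating in $\xi$, so $G$ and $G'$ are
continuous up to the axis, away from the $\lambda_j$.

Equation (\ref{bc}) says that $Z\im G=2\pi w$ is locally constant. Hence
$P=f''/f=G'+G^2$ has $\im P=Z^{-1}\partial_\xi(Z\im G)=0$ on the axis, and it
extends by reflection to the plane minus the $\lambda_j$. By Eq.~(\ref{G}) and
Cauchy's estimate, $|P|$ is bounded by $1+|\eta|^{-1}$ times a polynomial in
$|z|$ and the $|z-\lambda_j|^{-1}$. The mean value inequality for the
subharmonic function $|P|^{1/2}$ removes the factor $|\eta|^{-1}$. So $P$ is
rational. Its poles are simple, because the continuity of the harmonic
function $\ln Z$ at $\lambda_j$ gives $\eta G\to0$ and $\eta^2G'\to0$ along
$z=\lambda_j+i\eta$.

The eigenvalue $E$ enters through the behavior at infinity. At $z=i\eta$ put
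$r=R-2\eta=|d|^2/4\eta+O(|d|^4/\eta^3)$. Then
\[
B=-\tfrac83\eta^3-4\rho\eta+\eta|\sigma|^2
+\big(\eta r^2-2\rho r+\tfrac12r|\sigma|^2+\tfrac16r^3\big).
\]
For large $\eta$ the Gaussian factor forces $\sigma=O(\eta^{-1/2})$, that is,
$d\approx-2\tq$. The bracket is bounded below by $-\rho^2/\eta$ and equals
$[U(\tq)-\rho^2]/\eta$, while $\alpha_j=\pi-\vartheta_j(\tq,\tth)/\eta$. In
both cases the error is $\eta^{-3/2}$ times a polynomial in $|\tq|$ and
$\sqrt\eta|\sigma|$. Using $\Pi(V)=E$, we obtain
\begin{equation}
Z(i\eta)=\frac\pi{2\eta^2}\,e^{8\eta^3/3+4\rho\eta}
\Big[1-\frac{E-\rho^2}\eta+O(\eta^{-3/2})\Big].
\label{laplace}
\end{equation}
The same estimate gives $\Pi_{i\eta}(\bar qm)\to0$, since $|m|\le|d|/4\eta$.

We need this expansion in all directions. By Eq.~(\ref{G}), $G=4iz^2+O(z)$ in
the closed half plane. Let $G_0=\sqrt P-P'/4P$ with $\sqrt P\sim4iz^2$. The
difference $\Delta=G-G_0=O(z)$ obeys $\Delta'+(G+G_0)\Delta=O(z^{-2})$. Three
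applications of Cauchy's estimate give $\Delta=O(z^{-4})$ for $\eta\ge3$. The
bound extends to $\eta=0$, since in that strip the equation contracts downward
at the rate $8\xi^2+O(\xi)$. Write
$\sqrt P=i(4z^2+c_1z+c_0+c_{-1}/z+c_{-2}/z^2+\dots)$, with real coefficients.
Then $c_1=0$, because $\Pi_{i\eta}(\bar qm)\to0$. The term $c_{-1}$ would make
$Z\im G$ differ by a factor $e^{2\pi c_{-1}}$ between the two ends of the real
axis, so Eq.~(\ref{bc}) gives $c_{-1}=0$. Equation (\ref{laplace}) gives
$c_0=-2\rho$ and $c_{-2}=(E-\rho^2)/2$. With a suitable constant phase,
\begin{equation}
f=\frac1z\exp\Big[\frac{4i}3z^3-2i\rho z-\frac{i(E-\rho^2)}{2z}+O(z^{-2})\Big],
\label{fine}
\end{equation}
and $P=-16z^4+16\rho z^2-4E+O(1/z)$.

We have arrived at the main result. \emph{For every $\rho$ and every step
function $w$ as above,}
\begin{equation}
\Lambda[w]=E_0-E,
\label{main}
\end{equation}
\emph{where $E,h_1,\dots,h_k$ are the only real numbers for which}
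\begin{equation}
f''+\Big[16z^2(z^2-\rho)+4E+\sum_{j=1}^k\frac{h_j}{z-\lambda_j}\Big]f=0
\label{ode}
\end{equation}
\emph{has a solution without zeros in the closed upper half plane such that}
\begin{align}
f&=z^{-1}e^{4iz^3/3-2i\rho z}\,[1+O(1/z)]&&(z\to\infty,\ \im z\ge0),
\label{wave}\\
\im(\bar ff')&=4w&&(z\text{ real},\ z\ne\lambda_j).
\label{flux}
\end{align}

Only the uniqueness remains to be shown. Condition (\ref{flux}) can be written
\begin{equation}
\partial_\eta\ln|f|^2=-8w/|f|^2 .
\label{liouville}
\end{equation}
We use the following comparison principle. Let $y$ be harmonic for $\eta>0$
and continuous up to the axis, with $y=O(1/z)$ and $\nabla y=O(1/z^2)$, and
let $\nabla y$ have at most logarithmic singularities at the $\lambda_j$. If
$\partial_\eta y\ge0$ at the real points where $y>0$, then $y\le0$. This
follows from Green's identity for the positive part,
$\iint|\nabla y_+|^2=-\int y_+\partial_\eta y\,d\xi\le0$. The difference of
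$\ln|f|^2$ for two solutions satisfies these hypotheses, in either order, by
Eq.~(\ref{liouville}). Hence the two solutions coincide.

The case $w=1$ provides a check. Substitution shows that
$e^{4iz^3/3-2i\rho z}\int\Omega\,e^{2iz|q|^2}d^2q$ solves Eq.~(\ref{ode}) with
$E=E_0$, which is the oscillator equivalence of Buslaev and Grecchi \cite{BG}.
We call the normalized solution $f_1$ and put $\epsilon(\xi)=8/|f_1(\xi)|^2$.
In terms of $\epsilon$, Eq.~(\ref{liouville}) is a local form of the classical
Yang-Yang equation \cite{DelVecchio}.

We now turn to the soliton-free state, the ordered phase of Ref.~\cite{Vyas}.
Let $N_L(b)$ be the largest dimension of a space of functions $u$ that vanish
at $0$ and $L$ and obey $\|\cL u\|<b\|u\|$ for $u\neq0$. It counts the solitons
slower than $v=cb/\sqrt\rho$, and it excludes edge states created by cutting
out the segment. By the min-max principle, it is within two of the eigenvalue
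count in $(-b,b)$, and it is at least the sum of the counts in disjoint
subsegments. Thus $\langle t^{N_L(b)}\rangle$ has the exponent
$\Lambda_b(t)=\Lambda[w]$, where from now on $w=t$ on $(-b,b)$ and $w=1$
outside.

For $0<t\le1$ let $f_t$ be the corresponding solution and
$y=\ln|f_1/f_t|^2$. Equations (\ref{fine}) and (\ref{liouville}) give
\begin{equation}
-\partial_\eta y=\epsilon\,(1-we^{y})\ \text{ at }\eta=0,\qquad
y=-\Lambda_b(t)\frac\eta{|z|^2}+O(z^{-2}).
\label{y}
\end{equation}
Comparison gives $y\ge0$. For an upper bound, choose $\eta_0>2b$ such that
$\epsilon\ge1/\eta_0$ for $|\xi|\ge\eta_0$, and let $Y=\re[i/(z+i\eta_0)]$. On
the axis $-\partial_\eta Y=(\eta_0^2-\xi^2)/(\eta_0^2+\xi^2)^2$. This is at
least $1/(3\eta_0^2)$ on $(-b,b)$, nonnegative for $|\xi|\le\eta_0$, and at
least $-Y/\eta_0$ everywhere. Meanwhile $-\partial_\eta y\le\epsilon$ on
$(-b,b)$ and $-\partial_\eta y\le-\epsilon y$ outside. Comparison gives
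\begin{equation}
0\le y\le3\eta_0^2\,Y\sup_{|\xi|<b}\epsilon ,
\label{barrier}
\end{equation}
uniformly in $t$. As $t\to0$, the functions $y$, and with them $E$ and the
$h_j$, therefore converge along subsequences. The solution fixed by
Eq.~(\ref{wave}) depends continuously on these numbers, and
Eq.~(\ref{barrier}) keeps it free of zeros. So
Eqs.~(\ref{ode})--(\ref{flux}) have a solution for $t=0$, unique as before,
and $\Lambda_b(t)\to-\kappa$ with $\kappa=E-E_0$. Here
$\pi\kappa=\int y\,d\xi>0$, because $y=0$ does not satisfy Eq.~(\ref{y}).

To relate $\kappa$ to a probability, let
$\cS_x=\Omega^{-1}e^{-x(H-E_0)}\Omega$ act on $L^2(\Omega^2d^2q)$. Define
$\cA$ by
$(\phi,\cA\phi')=\langle\phi(q(0))\,t^{N_L(b)}\,\phi'(q(L))\rangle$. Cut a
long segment into $K$ blocks of length $L$, separated by unit gaps.
Superadditivity of the count gives
\begin{equation}
\langle t^{N_{K(L+1)}(b)}\rangle\le\big(1,(\cS_{1/2}\cA\cS_{1/2})^K1\big).
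\label{blocks}
\end{equation}
For a potential growing as $|q|^4$, the kernel of $\cS_1$ relative to
$\Omega^2d^2q$ is bounded by a constant $C$ \cite{DS}. Hence
$e^{(L+1)\Lambda_b(t)}\le C\langle t^{N_L(b)}\rangle$. Letting $t\to0$ bounds
$\operatorname{Prob}[N_L(b)=0]$ from below by $C^{-1}e^{-\kappa(L+1)}$. It is
bounded from above by $\langle t^{N_L(b)}\rangle$ for every $t$. Therefore,
\emph{at every temperature and for every $b>0$,}
\begin{equation}
\lim_{L\to\infty}\frac1L\ln\operatorname{Prob}[N_L(b)=0]=-\kappa<0,
\label{void}
\end{equation}
\emph{where $\kappa=E-E_0$ is given by Eqs.~(\ref{ode})--(\ref{flux}) with
zero flux on $(-b,b)$.}

A phase transition would appear as a singularity of $\Lambda$ or $\kappa$, and
there is none. Regard $E$ and the $h_j$ as $k+1$ real unknowns, and let $f$
have the form (\ref{wave}) near the positive axis. Require that the opposite
wave be absent near the negative axis, which is one complex condition. The two
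expansions overlap around the imaginary axis, so Eq.~(\ref{wave}) then holds
throughout. Require also Eq.~(\ref{flux}) on the $k-1$ bounded intervals.
These $k+1$ real conditions are analytic in the unknowns and in all
parameters. A null vector of their Jacobian would give a harmonic function
$y=2\re(\delta f/f)$ with $\partial_\eta y=8wy/|f|^2$. Comparison forces
$y=0$, so $\delta f=0$ and the vector vanishes. The absence of zeros is stable
under small changes. By the implicit function theorem and uniqueness,
\emph{$\Lambda[w]$ is real analytic in $\rho$, in the $\lambda_j$ and in the
values of $w$, and $\kappa$ is real analytic in $\rho$ and $b$.} In
particular, by the G\"artner-Ellis theorem, the soliton densities obey a large
deviation principle whose rate is the Legendre transform of $\Lambda$ in
$\ln w$.

What survives of Eq.~(\ref{vgp}) is a crossover at low temperature. Let
$\rho\to\infty$, with $v/c=b/\sqrt\rho$ in a compact subset of $(0,1)$, and
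let $\delta>0$ be small and fixed. The harmonic approximation \cite{Simon}
gives $E_0\simeq\sqrt\rho$ and a gap $\simeq2\sqrt\rho$ in the radial spectrum
of $H$, where $\simeq$ means that the ratio tends to one. The function $f_1$
is a purely outgoing wave of flux $4$ for $P=16\xi^2\chi^2-4E_0$, where
$\chi=\sqrt{\rho-\xi^2}$. The WKB connection formula \cite{Olver} at the
simple turning point $\xi_+\simeq\sqrt\rho$, with large parameter
$\rho^{3/2}$, gives
$\epsilon\simeq2\sqrt P\exp(-2\int_\xi^{\xi_+}\sqrt P)$ for
$\delta\le\xi/\sqrt\rho\le1-\delta$. Expanding in $E_0$,
\[
2\int_\xi^{\xi_+}\sqrt P=\frac83\chi^3
-\frac{E_0}{\sqrt\rho}\ln\frac{\sqrt\rho+\chi}\xi+o(1),
\]
so that
\begin{equation}
\epsilon\simeq8\chi(\sqrt\rho+\chi)\,e^{-8\chi^3/3}.
\label{eps}
\end{equation}
The function $\epsilon$ is even. For $|\xi|\ge(1+\delta)\sqrt\rho$ one has
$\epsilon\simeq2\sqrt{-P}$, which is at least of order $\rho$. Near the origin
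we use $|f_1|''=(P+16|f_1|^{-4})|f_1|$. Between the inner turning point
$\xi_-\simeq\frac12\rho^{-1/4}$ and $\delta\sqrt\rho$, the function $|f_1|$ is
convex, and so by Eq.~(\ref{eps}) it is decreasing. On $[0,\xi_-]$ we have
$-P\le4E_0$ and $2\sqrt{E_0}\,\xi_-\to1$. Since $\cos1>\frac12$, Sturm
comparison gives $|f_1|\ge\frac12|f_1(\xi_-)|$ there. Hence
$\epsilon(\xi)\le4\epsilon(\delta\sqrt\rho)$ for $|\xi|\le\delta\sqrt\rho$.
Equation (\ref{barrier}) with $\eta_0=2\sqrt\rho$ now shows that $y$ is
exponentially small.

For a harmonic function $\Gamma=\eta+\text{const}+O(1/z)$, Green's identity
and Eq.~(\ref{y}) give
\begin{equation}
\pi|\Lambda_b(t)|=\int\big[\Gamma\epsilon\,(1-we^y)
+y\,\partial_\eta\Gamma\big]d\xi .
\label{green}
\end{equation}
Let $\Gamma_\beta=\re\sqrt{\beta^2\rho-z^2}$. On the axis it vanishes for
$|\xi|>\beta\sqrt\rho$, while $\partial_\eta\Gamma_\beta$ is nonnegative and
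vanishes for $|\xi|<\beta\sqrt\rho$. First take $\Gamma=\Gamma_{1-\delta}$.
Since $e^y-1\le2y$ and $\int y\,d\xi=\pi|\Lambda_b|$,
\[
\pi|\Lambda_b|\,\big(1+2\sup\Gamma\epsilon\big)\ge(1-t)\int_{-b}^b\Gamma\epsilon\,d\xi ,
\]
and the supremum is exponentially small. Next take for $\Gamma$ the average of
$1+\Gamma_\beta$ over $1+\delta\le\beta\le1+2\delta$. Then
$\partial_\eta\Gamma$ is bounded independently of $\rho$, and it is supported
where $\epsilon$ is large, so $\partial_\eta\Gamma\le w\epsilon\Gamma$. With
$e^y\ge1+y$, Eq.~(\ref{green}) gives
$\pi|\Lambda_b|\le(1-t)\int_{-b}^b\Gamma\epsilon\,d\xi$. Both choices of
$\Gamma$ equal $\chi[1+O(\delta)]$ on $(-b,b)$, and $\delta$ is arbitrary.
Hence, uniformly for $0\le t<1$,
\begin{equation}
\Lambda_b(t)\simeq-(1-t)\,n,\qquad
n=\frac{2\chi_b(\sqrt\rho+\chi_b)}{\pi b}\,e^{-8\chi_b^3/3}
\simeq\frac1\pi\int_{-b}^b\chi\epsilon\,d\xi ,
\label{n}
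\end{equation}
where $\chi_b=\sqrt{\rho-b^2}$. In particular $\kappa\simeq n$.

The first solitons appear when $nL$ is of order one, so we must also control
finite $L$. We claim that, uniformly for $L\ge2\sqrt\rho$,
\begin{equation}
e^{(L+1)\Lambda_b(t)}-o(1)\le\langle t^{N_L(b)}\rangle\le
e^{L\Lambda_{b'}(t)}+o(1),\qquad b'^2=b^2-\frac{\pi^2}{4\rho}.
\label{finite}
\end{equation}
The left inequality follows from Eq.~(\ref{blocks}). There $\cA$ preserves
radial functions and has norm at most one. On radial functions $\cS_{1/2}$
differs by $o(1)$ from the projection on constants, because the radial gap
diverges.

For the right inequality, fix $\delta$ with $(1-2\delta)\sqrt\rho>b$. Call a
block calm if, at each end, $|q|$ is within $\delta\sqrt\rho$ of $\sqrt\rho$
and $q$ stays within $\delta\sqrt\rho$ of its end value over a distance
$\sqrt\rho$. This has probability $1-o(1)$. Indeed $\langle U\rangle\le E_0$,
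and each increment of the stationary reversible diffusion $q$ is the mean of a
forward and a backward Brownian increment \cite{LZ}, so the largest one is of
order $\rho^{1/4}$. Suppose that $2K$ adjacent blocks are calm. Around each
junction take a window of half width $\sqrt\rho$. Comparison with a constant
field shows that $\|\cL u\|\ge b\|u\|$ for $u$ supported in a window. Choose
sine and cosine cutoffs $\phi_i$, one for each block and each window, with
$\sum\phi_i^2=1$ and $\sum\phi_i'^2\le\pi^2/4\rho$. The localization identity
\cite{Simon}
\[
\|\cL u\|^2=\sum_i\|\cL\phi_iu\|^2-\sum_i\|\phi_i'u\|^2
\]
and the min-max principle show that $N_{2KL}(b')$ is at most the sum of the
block counts at $b$. Let $\cA_c$ be $\cA$ with the calm condition inserted. It
is symmetric, because reflecting a block preserves its law and its count.
Jensen's inequality for its spectral measure gives
\[
\langle t^{N_{2KL}(b')}\rangle\ge(1,\cA_c^{2K}1)\ge(1,\cA_c1)^{2K}.
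\]
As $(1,\cA_c1)=\langle t^{N_L(b)}\rangle-o(1)$, letting $K\to\infty$ completes
the proof of Eq.~(\ref{finite}).

Replacing $b$ by $b'$ changes $n$ by a factor $1+O(\rho^{-1/2})$. So
Eqs.~(\ref{n}) and (\ref{finite}) give
$\langle t^{N_L}\rangle\to e^{-(1-t)\tau}$ whenever $nL\to\tau\in(0,\infty)$.
Restore the units and put $\gamma=\sqrt{1-v^2/c^2}$. Then, \emph{for fixed
$0<v<c$, as $T\to0$ and $L_{\rm ph}\to\infty$ with}
\begin{equation}
C_v\frac{L_{\rm ph}}\zeta\,e^{-\gamma^3E_s/k_BT}\to\tau,\qquad
C_v=\frac{2c}{\pi v}\,\gamma(1+\gamma),
\label{poisson}
\end{equation}
\emph{the number of solitons slower than $v$ converges to a Poisson variable
of mean $\tau$.} The onset temperature, at which $\tau=1$, is
\begin{equation}
k_BT_v=\frac{(1-v^2/c^2)^{3/2}\,E_s}{\ln(C_vL_{\rm ph}/\zeta)} .
\label{Tv}
\end{equation}
At $T=T_v[1+s/\ln(L_{\rm ph}/\zeta)]$, with $s$ fixed, the probability of
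finding no such soliton tends to $\exp(-e^s)$. Each speed thus has its own
onset, of relative width $1/\ln(L_{\rm ph}/\zeta)$. For $v=c/2$, for example,
$\gamma^3\approx0.65$ and $C_v\approx2.06$. At the temperature (\ref{vgp}),
$nL$ already diverges as $(L_{\rm ph}/\zeta)^{1-\gamma^3}$ for every fixed
$v$.

The onset of solitons is also distinct from the loss of phase coherence. At
low temperature the field correlation is known to decay over the length
$2\hbar^2n_0/Mk_BT=\frac32\zeta E_s/k_BT$, as a result of phonons alone
\cite{SSF}. At $T_v$ this length is of order $\zeta\ln(L_{\rm ph}/\zeta)$,
which is much less than $L_{\rm ph}$. A long sample has therefore lost its
coherence well before its first deep soliton appears, and a test of
Eq.~(\ref{Tv}) has to count solitons rather than measure fringe contrast.

We have reduced the counting statistics of thermal dark solitons, at all
temperatures and with all interactions included, to the single equation
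(\ref{ode}). The soliton-free state is exponentially unlikely at every
positive temperature, with an analytic rate, so there is no soliton-driven BKT
transition. The energy and entropy argument of Ref.~\cite{Vyas} correctly
anticipates the logarithm in Eq.~(\ref{Tv}), but what it locates is a Poisson
onset that depends on the speed. These results are exact for the classical
field and do not include quantum fluctuations. For an atomic gas they require
weak interactions, highly occupied modes and $k_BT\ll\hbar\omega$. The low
temperature law (\ref{poisson}) has been proved for a segment of a long gas at
fixed $0<v<c$. The limits $v\to0$ and $v\to c$ are covered by the exact
equations (\ref{ode})--(\ref{flux}), but we have not worked out their
asymptotics.

\begin{thebibliography}{99}
\bibitem{BKT} V. L. Berezinskii, Sov. Phys. JETP \textbf{32}, 493 (1971);
J. M. Kosterlitz and D. J. Thouless, J. Phys. C \textbf{6}, 1181 (1973).
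\bibitem{Hadzibabic} Z. Hadzibabic, P. Kr\"uger, M. Cheneau, B. Battelier, and
J. Dalibard, Nature \textbf{441}, 1118 (2006).
\bibitem{Vyas} V. M. Vyas, S. Gautam, and P. K. Panigrahi, \emph{On
Berezinskii-Kosterlitz-Thouless Phase Transition in Quasi-One Dimensional
Bose-Einstein Condensate}, arXiv preprint (June 2011).
\bibitem{SSF} D. J. Scalapino, M. Sears, and R. A. Ferrell, Phys. Rev. B
\textbf{6}, 3409 (1972); Y. Castin, R. Dum, E. Mandonnet, A. Minguzzi, and
I. Carusotto, J. Mod. Opt. \textbf{47}, 2671 (2000).
\bibitem{AG} M. Arzamasovs and D. M. Gangardt, arXiv:1807.09381.
\bibitem{Karpiuk} T. Karpiuk \emph{et al.}, Phys. Rev. Lett. \textbf{109},
205302 (2012); T. Karpiuk, T. Sowi\'nski, M. Gajda, K. Rz\c{a}\.zewski, and
M. Brewczyk, arXiv:1402.5650.
\bibitem{YY} C. N. Yang and C. P. Yang, J. Math. Phys. \textbf{10}, 1115
(1969).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{37}, 823
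(1973).
\bibitem{Lax} A. K. Saha and R. Dubessy, arXiv:2210.09812; M. Ballu,
R. Dubessy, A. Perrin, H. Perrin, and A. Minguzzi, arXiv:2603.24832.
\bibitem{Monien} H. Monien, arXiv:cond-mat/0107506.
\bibitem{DelVecchio} G. Del Vecchio Del Vecchio, A. Bastianello, A. De Luca,
and G. Mussardo, arXiv:2002.01423.
\bibitem{Brollo} A. Brollo, arXiv:2611.03857.
\bibitem{lattice} H. Spohn, J. Stat. Phys. \textbf{180}, 4 (2020); A. Guionnet
and R. Memin, arXiv:2103.04858; G. Mazzuca and R. Memin, arXiv:2201.03429;
T. Grava, A. Guionnet, K. K. Kozlowski, and A. Little, arXiv:2604.00635.
\bibitem{GM} T. Grava and G. Mazzuca, arXiv:2107.02303.
\bibitem{PG} V. Pasquier and M. Gaudin, J. Phys. A \textbf{25}, 5243 (1992);
V. B. Kuznetsov and E. K. Sklyanin, J. Phys. A \textbf{31}, 2241 (1998).
\bibitem{CZ} E. Corrigan and C. Zambon, Nonlinearity \textbf{19}, 1447 (2006).
\bibitem{EFK} P. Etingof, E. Frenkel, and D. Kazhdan, \emph{Hecke operators
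and analytic Langlands correspondence for curves over local fields}, Duke
Math. J. \textbf{172} (2023).
\bibitem{Hormander} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\bibitem{Nagel} W. Arendt \emph{et al.}, \emph{One-parameter Semigroups of
Positive Operators}, Lecture Notes in Mathematics 1184 (Springer, 1986).
\bibitem{BG} V. Buslaev and V. Grecchi, J. Phys. A \textbf{26}, 5541 (1993).
\bibitem{DS} E. B. Davies and B. Simon, J. Funct. Anal. \textbf{59}, 335
(1984).
\bibitem{Simon} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}
(Academic Press, 1974), Chaps. 6 and 11.
\bibitem{LZ} T. J. Lyons and W. Zheng, Ast\'erisque \textbf{157--158}, 249
(1988).
\end{thebibliography}

\end{document}
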